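\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}\def\BB{{\mathbb B}}
\def\DD{{\mathbb D}}\def\TT{{\mathbb T}}
\def\La{\Lambda}\def\De{\Delta}
\def\cC{{\cal C}}\def\cF{{\cal F}}\def\cG{{\cal G}}\def\cH{{\cal H}}\def\cS{{\cal S}}
\def\Diff{\operatorname{Diff}}\def\Int{\operatorname{int}}\def\id{\operatorname{id}}

\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}
\theoremstyle{definition}
\newtheorem{rems}[lemm]{Remarks}

\title{Invariant foliations near basic sets in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the unstable lamination of a basic set extends to a locally invariant foliation of a neighborhood when the set lies in a normally contracted submanifold, and when the leaves are surfaces and the set is not an attractor of codimension one. Together with the one-dimensional cases, this solves the extension problem in dimension three and, apart from one type of basic set, in dimension four.
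\end{abstract}

\section{Introduction}
The local unstable manifolds of a hyperbolic set usually fill only a thin part of the surrounding space. In order to follow the orbits which pass nearby, one would like to complete them into an invariant foliation of a whole neighborhood. Such foliations exist near periodic orbits~\cite{PS} and near basic sets of surfaces~\cite{dM,PT}, and they are basic tools for structural stability and for homoclinic bifurcations.

In higher dimension the problem goes back to Hirsch, Palis, Pugh and Shub~\cite{HPPS}. They extended the lamination to a semi-invariant family of discs, but these discs may cross each other. Robinson~\cite{Ro} proved structural stability with such families. For other purposes true foliations are needed: their construction is the main difficulty in applying Berger's persistence theorem~\cite{Be}. The trouble is that plane fields of dimension and codimension at least two cannot be interpolated without losing integrability.

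\subsection{Main result}
Let $f$ be a $C^1$-diffeomorphism of an $n$-dimensional manifold $M$. A \emph{basic set} $\La$ is a transitive and locally maximal hyperbolic set. We denote by $s,u\geq 1$ the dimensions of its bundles $E^s,E^u$. Its \emph{unstable slices} are the sets $\La\cap W^u_{loc}(x)$, $x\in\La$. It is an \emph{attractor} if it contains its unstable manifolds.

Our foliations have the usual regularity of hyperbolic theory: their plaques are $C^1$-discs which vary continuously in the $C^1$-topology. An \emph{unstable foliation near $\La$} is a $u$-dimensional foliation of a neighborhood of $\La$ such that:
\begin{itemize}
\item[--] the leaf of each $x\in\La$ contains a local unstable manifold of $x$;
\item[--] for each $z$ close to $\La$, the map $f$ sends the germ of the leaf at $z$ to the germ of the leaf at $f(z)$.
\end{itemize}
A \emph{stable foliation} is an unstable foliation for $f^{-1}$. A locally invariant $C^1$-submanifold $S\supset\La$ is \emph{normally contracted} if it has positive codimension and $E^u(x)\subset T_xS$ for each $x\in\La$. No domination is required.

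\begin{maintheo}
There exists an unstable foliation near the basic set $\La$ in each of the following cases.
\begin{enumerate}
\item $\La$ is contained in a normally contracted submanifold.
\item $u=2$ and $\La$ is not an attractor of topological dimension $n-1$.
\item $s=1$, or the unstable slices have topological dimension at most $1$.
\end{enumerate}
\end{maintheo}

\begin{rems}
\begin{enumerate}
\item The first case puts no restriction on the dimensions or on the topology of $\La$, and there is no bunching assumption in any case.
\item The third case is more elementary, and parts of it are probably folklore. To our knowledge the first two are new. They include attractors for which $s,u\geq 2$ and the lamination has dense leaves and a Cantor transversal.
\item The theorem does not cover all basic sets. When neither the first nor the third case applies, we make no claim for $u\geq3$, nor for attractors of dimension $n-1$ with $u=2$.
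\end{enumerate}
\end{rems}

\subsection{Consequences}
\paragraph{Low dimensions.}
\begin{coro}\label{c.low}
Every basic set in dimension $3$ has a stable and an unstable foliation. The same holds in dimension $4$, except possibly for attractors and repellers of topological dimension $3$ with $s=u=2$.
\end{coro}

An attractor is \emph{expanding} if its topological dimension equals $u$.

\begin{coro}\label{c.expanding}
Every two-dimensional expanding attractor has an unstable foliation, whatever the dimension of $M$.
\end{coro}

\paragraph{Sets without strong connections.}
The first case of the theorem can be checked on the dynamics, thanks to the center manifold theorem of Bonatti and Crovisier~\cite{BC}.

\begin{coro}\label{c.strong}
Assume that the stable bundle of $\La$ has a dominated splitting $E^{ss}\oplus E^{ws}$ with $E^{ss}\neq0$, and that $W^{ss}(x)\cap\La=\{x\}$ for each $x\in\La$. Then $\La$ has an unstable foliation.
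\end{coro}

\paragraph{Stabilization.}
The extension problem always has a solution after adding one direction. In particular no obstruction can be read on the conjugacy class of $f|_\La$.

\begin{coro}\label{c.stable}
For every basic set $\La$ of $f$, the set $\La\times\{0\}$ has an unstable foliation for the map $(x,v)\mapsto(f(x),v/2)$ of $M\times\RR$. It has both foliations for the map $(x,v,w)\mapsto(f(x),v/2,2w)$ of $M\times\RR^2$.
\end{coro}

\subsection{Strategy of the proof and structure of the paper}
Section~\ref{s.prelim} reduces the problem to a question without dynamics: find a foliation transverse to a compact lamination $L$ in a space of orbits.
\begin{itemize}
\item[--] In Section~\ref{s.normal}, Gromov's $h$-principle gives a foliation on a tube which shrinks near $\La$. We stretch this tube over a full neighborhood. The stretching makes the slopes grow polynomially, whereas the dynamics makes them decay exponentially.
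\item[--] In Section~\ref{s.two} we build a transverse structure with finitely many singularities, which are versions of Thurston's holes~\cite{Th} and of Meigniez's fissures~\cite{Me}. In those works the holes are filled at the price of transversality. We keep transversality by placing each singularity on the stable manifold of a periodic point. The contracting holonomy of this leaf allows us to absorb it, using Mather's infinite repetition~\cite{Ma1} and a damping in the spirit of Tsuboi~\cite{Ts}.
\end{itemize}
Section~\ref{s.one} treats the case $s=1$ and Section~\ref{s.cons} proves the corollaries.

\section{Preliminaries}\label{s.prelim}
Everything in this section depends only on $f$ near $\La$, and transitivity is not used.

\subsection{The space of orbits}
Fix a relatively compact open set $V\supset\La$ such that $\La$ is the maximal invariant set in $\overline V$. Fix also a small compact neighborhood $B$ of $\La$ with $f^{-1}(B)\cup B\subset V$. Near $B$ there is a strictly invariant unstable cone field $\cC$, whose vectors are expanded by a factor $\mu>1$ for an adapted metric. By compactness, a half-orbit in $\overline V$ converges to $\La$, and an orbit segment in $\overline V$ whose ends are close enough to $\La$ lies in $\Int B$. We set
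$$\La^+=\bigcap_{j\geq0}f^{-j}(V),\qquad \La^-=\bigcap_{j\geq0}f^{j}(\overline V),\qquad V^*=V\setminus\La^-.$$
Thus $\La^+\cap\La^-=\La$ and, near $\La$, the sets $\La^+$ and $\La^-$ are the local stable and unstable laminations. Let $\pi$ be the quotient map which identifies $x$ with $f(x)$ whenever both belong to $V^*$. Let $L=\pi(\La^+\setminus\La)$.

\begin{lemm}
The map $\pi$ is a local homeomorphism. The set $L$ is compact and has an open neighborhood $Q$ which is a Hausdorff $C^1$-manifold.
\end{lemm}
\begin{proof}
If orbit segments in $\overline V$ have lengths going to infinity, their final points accumulate only on $\La^-$. Since $V^*$ contains no periodic orbit, the open map $\pi$ is therefore locally injective. For the same reason, two points of $\La^+\setminus\La$ whose images cannot be separated are on the same orbit, and so have the same image.

The set
$$D=\{y:\ f^j(y)\in B\text{ for all }j\geq0,\ f^{-1}(y)\notin\Int B\}$$
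is compact and contained in $\La^+\setminus\La$, and $\pi(D)=L$. In a locally Hausdorff space the non-separated pairs of distinct points form a closed set. This set misses the compact set $L\times L$, hence it misses $Q\times Q$ for some neighborhood $Q$ of $L$.
\end{proof}

We give $Q$ a compatible smooth structure. By the local product structure, $L$ is a lamination with $C^1$ leaves of dimension $s$. It is covered by \emph{boxes} $T\times\RR^s$, where $T$ is an open subset of an unstable slice. A partition of unity on $Q$ gives a $C^1$-function $\theta$ on $\pi^{-1}(Q)$ such that $\theta\circ f=\theta+1$. Its differential is a $1$-form on $Q$.

\subsection{Reduction to a transverse foliation}
\begin{prop}\label{p.reduction}
If a neighborhood of $L$ in $Q$ carries a $u$-dimensional foliation transverse to the leaves of $L$, then $\La$ has an unstable foliation.
\end{prop}
\begin{proof}
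The foliation lifts to an invariant foliation $\cG$ on an open subset of $V^*$ containing $D$. On $D$ it is transverse to the stable manifolds. Hence there are $m\geq0$ and a compact neighborhood $D'$ of $D$ on which $Df^m(T\cG)\subset\cC$.

For $x\in B\setminus\La^-$, let $k(x)$ be the largest integer such that $x,\dots,f^{-k(x)}(x)$ belong to $B$. When $x$ tends to $\La$, the integer $k(x)$ goes to infinity and $f^{-k(x)}(x)$ accumulates on $D$. Choose an open neighborhood $U$ of $\La$ such that:
\begin{itemize}
\item[--] $k(x)>m$ and $f^{-k(x)}(x)\in D'$ for $x\in U\setminus\La^-$;
\item[--] the backward orbits of the points of $U\cap\La^-$ lie in $\Int B$.
\end{itemize}
Then $\cG$ is defined on $U\setminus\La^-$, and $k(x)\to\infty$ when $x$ tends to a point of $U\cap\La^-$.

Iterating the plaques which meet $D'$, we get $\rho>0$ with the following property. The leaf of each $x\in U\setminus\La^-$ contains a disc $\De(x)$ of radius $\rho$ centered at $x$, whose first $k(x)-m$ backward iterates are tangent to $\cC$ and thus shrink exponentially. For $x\in U\cap\La^-$ we set $\De(x)=W^u_\rho(x)\subset\La^-$. The germs of these discs are coherent and invariant.

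It remains to check continuity when points $x_j\notin\La^-$ converge to $x\in U\cap\La^-$. Any limit of the discs $\De(x_j)$ is a Lipschitz disc through $x$ whose backward iterates shrink, so it lies in $W^u(x)$. The tangent planes of $\De(x_j)$ lie in $Df^{k(x_j)-m}(\cC)$, so they converge to those of $W^u(x)$. Hence $\De(x_j)\to\De(x)$ in the $C^1$-topology.
\end{proof}

\subsection{Approximation along the leaves}
A function on $L$ is \emph{leafwise $C^1$} if it is continuous, differentiable along the leaves, and has a continuous leafwise differential. The next lemma uses the contraction of the stable manifolds.

\begin{lemm}\label{l.approx}
Every leafwise $C^1$ function $g$ on $L$ is a uniform limit, together with its leafwise differential, of smooth functions on $Q$.
\end{lemm}
\begin{proof}
It is enough to approximate by $C^1$-functions. We may assume that $g$ is supported in a small chart, which we lift near $\La$, and in which the plaques are graphs over a coordinate $y\in\RR^s$. Let $(\chi_i)$ be a finite smooth partition of unity near $\overline V$ with small supports. For a word $w=(i_0,\dots,i_k)$ set $\chi_w=\prod_j\chi_{i_j}\circ f^j$. On $\La^+$ we have $\sum_w\chi_w=1$. For $\xi$ tangent to a plaque,
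$$\sum_w|d\chi_w(\xi)|\leq C\sum_{j\geq0}|Df^j\xi|\leq C'|\xi|,$$
where $C'$ is independent of $k$. By expansivity, the plaques which meet the support of $\chi_w$ are uniformly close to each other when $k$ is large. Let $g_w$ be the function of $y$ which equals $g$ on one of them. Then $\sum_w\chi_wg_w-g=\sum_w\chi_w(g_w-g)$ tends to $0$ on $\La^+$ with its leafwise differential. We conclude by multiplying by a fixed cut-off function equal to $1$ on the support of $g$.
\end{proof}

\subsection{A radial compression}
Fix a smooth diffeomorphism $\psi\colon[0,\infty)\to[0,1)$ which is linear near $0$ and equal to $1-1/\log r$ for large $r$. The map $\zeta(v)=\psi(|v|)\,v/|v|$ sends any Euclidean space onto its open unit ball and commutes with linear isometries. Moreover
\begin{equation}\label{e.zeta}
\|D\zeta(v)^{-1}\|\leq C(1+|v|)\log^2(2+|v|).
\end{equation}

\section{Sets contained in a normally contracted submanifold}\label{s.normal}
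\begin{theo}\label{t.normal}
If $\La$ is contained in a normally contracted submanifold $S$, then it has an unstable foliation.
\end{theo}

We first treat a map which is conformal in the normal direction, and then deform it into $f$.

\subsection{Foliations near the zero section of a vector bundle}
We use two classical results. The first one follows from the contractibility of $B\overline\Gamma{}^1_m$ proved in~\cite{Ts}, and from the description of Haefliger structures in~\cite{Ha}.

\begin{theo*}[Tsuboi]
For every vector bundle $\nu$ over a manifold $X$, there are a manifold $Y$, a $C^1$-foliation $\cH$ of $Y$ and a continuous map $X\to Y$ which pulls back $TY/T\cH$ to $\nu$.
\end{theo*}

The second one is the flexibility theorem of~\cite[2.2.3]{Gr}, applied to the zero section, which is sharply movable by fiberwise diffeotopies; see also~\cite[8.3]{EM}.

\begin{theo*}[Gromov]
Let $N\to X$ be a vector bundle of positive rank. Consider an open differential relation for maps $N\to Y$, invariant under the diffeomorphisms of $N$ which preserve each fiber. If it has a formal solution, it has a solution near the zero section.
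\end{theo*}

\begin{lemm}\label{l.tube}
Let $N\to X$ be a Euclidean bundle of positive rank, $E\subset TX$ a continuous subbundle and $K\subset X$ a compact set. There is a $C^1$-foliation near the closed unit disc bundle over $K$ whose tangent planes project isomorphically onto complements of $E$.
\end{lemm}
\begin{proof}
Let $E'\subset TN$ be the preimage of $E$. Apply Tsuboi's theorem to $\nu=E\oplus N$. Consider the maps $N\to Y$ whose differential induces an isomorphism from $E'$ to $TY/T\cH$. This relation is open and has a formal solution. It is invariant, since diffeomorphisms which preserve each fiber preserve $E'$. A solution near the zero section pulls back $\cH$ to a foliation complementary to $E'$. It remains to rescale the fibers.
\end{proof}

\subsection{The conformal model}
We identify a neighborhood of $\La$ in $M$ with a neighborhood of $\La$ in the normal bundle $N$ of $S$, with coordinates $(x,v)$, $v\in N_x$. Since $E^u\subset TS$, the action of $Df$ on $N=TM/TS$ is a strict contraction near $\La$ for a suitable metric. Let $A$ be a bundle map of class $C^1$ over $f|_S$ which is uniformly close to this action, and let $A=OP$ be its polar decomposition, with $O$ isometric. Set
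$$F(x,v)=(f(x),Ov),\qquad f_0(x,v)=(f(x),\tfrac12Ov).$$

\begin{prop}\label{p.model}
The map $f_0$ has an unstable foliation $\cF_0$ near $\La$.
\end{prop}
\begin{proof}
We use the notation of Section~\ref{s.prelim} for the map $f|_S$. The isometry $F$ glues $N$ into a Euclidean bundle over $Q$. Apply Lemma~\ref{l.tube} to a continuous extension of $TL$ and to a compact neighborhood of $L$. Lifting, we get an $F$-invariant foliation $\cG$ near the unit disc bundle over an open set containing $D$. Choose $m,D',U$ as in the proof of Proposition~\ref{p.reduction}, for the projections to $S$ of the tangent planes of $\cG$. The map
$$\Psi(x,v)=\big(x,\zeta(2^{\theta(x)}v)\big)$$
satisfies $\Psi\circ f_0=F\circ\Psi$. Hence $\cF_0=\Psi^*\cG$ is an $f_0$-invariant foliation of the whole bundle $N$ over $U\setminus\La^-$. We have to extend it over $\La^-$.

\smallskip\noindent\emph{Slopes of the leaves.}
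Fix a smooth metric connection $\nabla$ on $N$ and let $\nabla^k=F^k_*\nabla$. Consider $(x,v_0)$ with $x\in U\setminus\La^-$ and $|v_0|\leq1$, and let $k=k(x)$. The leaf of $\cG$ through $\Psi(x,v_0)$ contains the graph of a section $w$ over a disc $\De\subset S$ of uniform radius $\rho$ centered at $x$. The first $k-m$ backward iterates of $\De$ are tangent to $\cC$. The section $w$ is the image by $F^k$ of a section with uniformly bounded derivative defined near $D'$. Since $F$ is isometric and $\theta=\theta\circ f^{-k}+k$, we have on $\De$
$$\|\nabla^kw\|\leq C\mu^{-k},\qquad \|d\theta\|\leq C\mu^{-k},\qquad|\theta-k|\leq C.$$
The corresponding leaf of $\cF_0$ is the graph of $v=2^{-\theta}\zeta^{-1}(w)$, defined where $|w|<1$. As long as $|v|\leq2$, the estimate~\eqref{e.zeta} gives
\begin{equation}\label{e.slope}
\|\nabla^kv\|\leq C k^2\mu^{-k}.
\end{equation}
Reducing $U$, we may assume that $k$ is large. Then $|v|$ cannot reach $2$ along a radius of $\De$. So $v$ is defined on all of $\De$ and satisfies~\eqref{e.slope}.

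\smallskip\noindent\emph{The limit leaves.}
The difference $\omega=F_*\nabla-\nabla$ is a continuous $1$-form with values in skew-symmetric endomorphisms, and
$$\nabla^k=\nabla+\sum_{j=0}^{k-1}F^j_*\omega.$$
Along $\De$, and along local unstable manifolds, the $j$-th term has norm at most $C\mu^{-j}$. On the local unstable manifolds, the series thus defines a continuous metric connection $\nabla^\infty$, invariant under $F$ and $f_0$.

Each point $(x,v_0)$ with $x\in U\cap\La^-$ belongs to a unique $\nabla^\infty$-parallel section over $W^u_\rho(x)$. Uniqueness holds because the connection is metric. For existence, take a section with uniformly bounded derivative through $F^{-k}(x,v_0)$, push it by $F^k$ and let $k\to\infty$ along a subsequence. By uniqueness these sections vary continuously in the $C^1$-topology. We take their graphs as the leaves of $\cF_0$ over $\La^-$. The zero sections give the local unstable manifolds of $\La$.

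Finally let $(x_j,v_j)\to(x,v_0)$, with $x_j\notin\La^-$ and $x\in U\cap\La^-$. The discs $\De_j$ converge to $W^u_\rho(x)$ as in Proposition~\ref{p.reduction}, and the connections $\nabla^{k(x_j)}$ along them converge to $\nabla^\infty$. By~\eqref{e.slope} and Arzel\`a--Ascoli's theorem, the plaques converge in the $C^1$-topology to the parallel section through $(x,v_0)$. So $\cF_0$ is a foliation near $\La$.
\end{proof}

\subsection{From the model to the diffeomorphism}
\begin{proof}[Proof of Theorem~\ref{t.normal}]
We join $f_0$ to $f$ near $\La$ by a family $(f_t)_{t\in[0,1]}$ which is $C^1$ in all variables. First move $\frac12O$ linearly to $A$; the intermediate maps are invertible contractions. Then move $(x,v)\mapsto(f(x),Av)$ to $f$ along the geodesics of a smooth metric. All the maps $f_t$ agree on $S$, hence $|\partial_tf_t(x,v)|\leq C|v|$.

Along $S$, the differential $Df_t$ is block triangular. Its diagonal blocks are $D(f|_S)$ and an invertible contraction. Multiplying the norm of $N$ by a large constant makes the remaining block small. So, on a neighborhood of $\La$, all the $f_t$ contract $|v|$, and they strictly preserve and expand a common unstable cone field $\cC$. Choose an isolating neighborhood $V$ for $f_0$ in this region, so small that near $\overline V$ the foliation $\cF_0$ is defined, invariant and tangent to $\cC$.

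Let $\chi\colon S\to[0,1]$ be equal to $1$ near $\La$ and supported close to $\La$. Let $\kappa\colon[0,\infty)\to[0,1]$ be equal to $1$ near $0$, supported in $[0,\delta]$, and such that $|r\kappa'(r)|\leq\delta$. Define
$$\tau(x,v)=\chi(x)\kappa(|v|),\qquad g(z)=f_{\tau(z)}(z),$$
and let $K$ be the support of $\tau$. At each point $Dg$ differs from some $Df_t$ by at most $C\delta(1+\|d\chi\|)$. We choose $\delta$ small after $\chi$. Then $g$ is a local diffeomorphism equal to $f_0$ outside $K$, hence a diffeomorphism onto its image. It preserves and expands $\cC$, contracts $|v|$, and equals $f$ on $S$ and near $\La$. In particular $\La$ is its maximal invariant set in $\overline V$.

When $K$ shrinks to $\La$, the map $g$ converges uniformly to $f_0$. We may therefore assume that $g^{-1}(K)\subset V$ and that:
\begin{quote}
$(*)$ every $g$-orbit segment in $\overline V$ with both ends in $K$ lies in $V$.
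\end{quote}
Otherwise a limit would be an $f_0$-orbit in $\overline V$ meeting $\partial V$.

We now use the space of orbits of $g$. Let $V_0$ be the open set of points of $V\setminus K$ whose backward orbit leaves $\overline V$ before meeting $K$. If $z$ and $g^k(z)$ belong to $V_0$, with $k\geq0$ and the intermediate points in $V$, then $g^k=f_0^k$ near $z$. So $\cF_0$ induces a foliation on $\pi(V_0)$.

This open set contains $L$. Indeed, take an orbit meeting $\La^+\setminus\La$, and let $z$ be its first point in $\La^+$. Then $g^{-1}(z)\notin V$, so $z\notin K$. The forward orbit of $z$ meets $K$, so $(*)$ gives $z\in V_0$.

Since the vectors of $\cC$ are expanded, the induced foliation is transverse to the leaves of $L$. Proposition~\ref{p.reduction} gives an unstable foliation for $g$, and $g=f$ near $\La$.
\end{proof}

\section{Slices of dimension at most two}\label{s.two}
\begin{theo}\label{t.two}
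The basic set $\La$ has an unstable foliation if its unstable slices have dimension at most $1$. It also has one if it is an attractor with $u=2$, $s\geq2$, and if $W^s(p)\setminus\La$ is connected for each periodic point $p\in\La$.
\end{theo}

\subsection{Transverse structures}
We first work inside $L$, where no transverse regularity is needed.

\begin{defi}
A \emph{chart} is a leafwise $C^1$ map from an open subset of $L$ to $\RR^s$ which is a local diffeomorphism on each plaque. Two charts are \emph{compatible} if, near each point of their common domain, they differ by composition with a local $C^1$-diffeomorphism of $\RR^s$. A \emph{structure} on an open subset of $L$ is a maximal atlas of compatible charts.
\end{defi}

\begin{lemm}\label{l.structure}
If $L$ has a structure, then $\La$ has an unstable foliation.
\end{lemm}
\begin{proof}
Cover $L$ by finitely many charts $\varphi_i$. The germs $\gamma_{ij}$ such that $\varphi_i=\gamma_{ij}\circ\varphi_j$ are unique, so they form a Haefliger cocycle. We take its graph, as in~\cite{Ha}: small neighborhoods of the graphs of the $\varphi_i$ in $Q\times\RR^s$ are glued by the maps $(z,y)\mapsto(z,\gamma_{ij}(y))$. This gives a manifold $Y$, with a $C^1$-foliation $\cH$ defined by $y=\text{constant}$. The $\varphi_i$ define a leafwise $C^1$ map $L\to Y$ whose restriction to each leaf is transverse to $\cH$.

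Embed $Y$ in a Euclidean space as a neighborhood retract. By Lemma~\ref{l.approx}, there is a $C^1$-map from a neighborhood of $L$ in $Q$ to $Y$ with the same transversality property. The pull-back of $\cH$ satisfies the assumption of Proposition~\ref{p.reduction}.
\end{proof}

\subsection{Extension over one-dimensional sets}
Consider a box $T\times\RR^s$, a compact subset $K$ of it, and a structure $\cS$ near $K$. We write $K_x=K\cap(\{x\}\times\RR^s)$. A \emph{trivialization} over an open set $T'\subset T$ is a chart $(x,y)\mapsto\varphi_x(y)$, where the $\varphi_x$ are $C^1$-diffeomorphisms of $\RR^s$ supported in a common compact set. It is \emph{adapted} if it is compatible with $\cS$ near $K$. A \emph{flat family} over a compact set $T_0\subset T$ is a structure near $T_0\times\RR^s$ defined by adapted trivializations.

\begin{lemm}\label{l.local}
Each $x_0\in T$ has a neighborhood with an adapted trivialization such that $\varphi_{x_0}=\id$. Two such trivializations coincide near $K_{x_0}$.
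\end{lemm}
\begin{proof}
At each point of $K_{x_0}$ there is a unique germ of chart of $\cS$ which is the identity on the plaque of $x_0$. These germs glue into a chart $\varphi'$ near $K_{x_0}$. Take $\varphi_x(y)=y+\chi(y)(\varphi'_x(y)-y)$, where $\chi$ is a cut-off function equal to $1$ near $K_{x_0}$. For $x$ near $x_0$ this map is $C^1$-close to the identity and equals $\varphi'_x$ near $K_x$.
\end{proof}

\begin{lemm}\label{l.one}
If $T_0\subset T$ is compact and $\dim T_0\leq1$, there is a flat family over $T_0$.
\end{lemm}
\begin{proof}
Cover $T_0$ by finitely many relatively open sets $P_k$ with boundaries of dimension at most $0$, whose closures lie in domains of adapted trivializations. Set $A_k=\overline{P_k}\setminus\bigcup_{j<k}P_j$. Each $A_k$ meets the union of the previous ones in a set of dimension at most $0$. So it suffices to glue flat families over compact sets $A,A'$ with $\dim(A\cap A')\leq0$.

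For $x_0\in A\cap A'$, take a trivialization $\varphi$ of the first family and $\varphi'$ of the second, normalized to be the identity at $x_0$. They coincide near $K_{x_0}$. Hence, over a small neighborhood of $x_0$, the map $(1-\lambda)\varphi+\lambda\varphi'$ is an adapted trivialization for any continuous function $\lambda$ of $x$ with values in $[0,1]$.

Cover $A\cap A'$ by finitely many open sets $T_j$ with disjoint closures, each closure lying in such a neighborhood. The compact sets $A\cap\partial T_j$ and $A'\cap\partial T_j$ are disjoint. Over $T_j$ we use the interpolation, with $\lambda=0$ near the first set and $\lambda=1$ near the second one. We keep the given families near the disjoint compact sets $A\setminus\bigcup T_j$ and $A'\setminus\bigcup T_j$.
\end{proof}

\subsection{Extension over squares}
Let $\BB(r)$ be the open ball of radius $r$ in $\RR^s$. Conjugate by $\zeta$ the flows $y\mapsto y+re_1$ and $y\mapsto e^{-r}y$, and extend them by the identity outside $\BB(1)$. We get two flows $c^r$ and $a^r$ such that
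\begin{equation}\label{e.affine}
a^{\sigma}c^ra^{-\sigma}=c^{e^{-\sigma}r}.
\end{equation}
They are $C^1$. Indeed, if $\delta$ is the distance to the unit sphere, $a^r$ acts near the sphere by $\delta\mapsto\delta/(1-r\delta)$, and $c^r-\id$ is flat at $\delta=0$.

\begin{defi}
Assume that the transversals of $L$ are open subsets of $\RR^2$. A structure has a \emph{standard singularity} with \emph{core} $Z$ if there are box coordinates $(x,y)$ near $Z$ in which $Z=\{0\}\times\overline{\BB(1)}$, and the structure is defined outside $Z$ by the branches of
$$(x,y)\mapsto c^{\alpha(x)}(y).$$
Here $\alpha$ is a continuous map of degree $\pm1$ from a punctured neighborhood of $0$ to $\RR/\ZZ$.
\end{defi}

For an open set $W\subset\RR^s$, let $\widetilde G(W)$ be the group of homotopy classes, with fixed ends, of compactly supported $C^1$-isotopies of $W$ starting at the identity. It is a central extension of $\Diff^1_c(W)_0$. By fragmentation, it is generated by isotopies supported in arbitrarily small balls.

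The group $\Diff^1_c(\RR^s)_0$ is simple~\cite{Ep,Ma2} and $\widetilde G(\RR^s)$ is perfect~\cite{Ma2,Ts}. The quotient of $\widetilde G(\RR^s)$ by the normal closure of $(c^r)_{r\in[0,1]}$ is thus abelian and perfect, hence trivial. Consequently:
\begin{quote}
$(**)$ every element of $\widetilde G(W)$ is a product of isotopies $(e\,c^{\pm r}e^{-1})_{r\in[0,1]}$, where the maps $e\colon\RR^s\to W$ are embeddings with arbitrarily small images.
\end{quote}

\begin{lemm}\label{l.square}
Let $T\subset\RR^2$ be open, $T_0\subset T$ a closed square, and $\cS$ a structure near a compact set $K\subset T\times\RR^s$. Near $T_0\times\RR^s$ there is a structure with finitely many standard singularities which agrees with $\cS$ near $K$. The cores are disjoint from $K$ and arbitrarily small. They can be placed over distinct points of $\Int T_0$, chosen successively in prescribed dense sets.
\end{lemm}
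\begin{proof}
Let $K'$ be a compact neighborhood of $K$ in the domain of $\cS$. By Lemma~\ref{l.local} we can divide $T_0$ into small squares $R$ with the following property. Near $R$ there is a trivialization adapted to $K'$ and, using it as the coordinate $y$, there is a compact set $C_R\subset\RR^s$ such that
$$K\cap(R\times\RR^s)\subset R\times\Int C_R,\qquad R\times C_R\subset\Int K'.$$
Lemma~\ref{l.one} gives a flat family, adapted to $K'$, over the union of the edges.

Fix a square $R$ and a corner. Following the level sets of the flat family along $\partial R$ gives an isotopy of $\RR^s$ which is the identity near $C_R$. It defines an element of $\widetilde G(\RR^s\setminus C_R)$, which we write as a product of the form $(**)$. For each factor we choose a point in $\Int R$. Over a small disc around it we put the standard singularity whose holonomy is this factor.

Join these discs to the corner by disjoint arcs, in the order of the factors. Over the arcs we take the structure defined by the chart $y$. The rest of $R$ is a disc, and the holonomy along its boundary is a null-homotopic loop in $\Diff^1_c(\RR^s\setminus C_R)$. A null-homotopy gives a trivialization over this disc which extends the structure. All the charts that we have added are compatible with $y$ near $R\times C_R$, hence with $\cS$ near $K$.
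\end{proof}

\begin{prop}\label{p.global}
If the unstable slices have dimension at most $1$, then $L$ has a structure. If $\La$ is an attractor with $u=2$, then $L$ has a structure with finitely many standard singularities, whose cores lie in the images of the stable manifolds of distinct periodic orbits.
\end{prop}
\begin{proof}
Cover $L$ by finitely many compact sets $P_j$, each contained in a set $\Int T_0\times\BB(1)$ of some box. Here $T_0$ is compact, and is a square in the second case. Suppose that $\cS$ is defined on a neighborhood of $P_1\cup\dots\cup P_{j-1}$ which contains its cores. Choose a relatively compact open subset $\Omega$ of this neighborhood which still contains these sets and the cores.

Apply Lemma~\ref{l.one} or Lemma~\ref{l.square} in the box of $P_j$, with $K=\partial\Omega\cap(T_0\times\overline{\BB(3)})$. We get a structure $\cS'$ whose cores have diameter less than $1$. Each core can be placed on the stable manifold of a new periodic orbit, since periodic points remain dense in $\La$ after removing finitely many orbits.

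Let $W$ be obtained from $\Int T_0\times\BB(3)$ by removing the cores that it does not contain entirely. This open set contains $P_j$. The other cores miss $\partial\Omega$, so each of them lies in $\Omega$ or outside $\overline\Omega$. Since $\cS=\cS'$ near $\partial\Omega\cap W$, we can use $\cS$ on $\Omega$ and $\cS'$ on $W\setminus\Omega$. This completes the induction step.
\end{proof}

\subsection{Absorbing a singularity}
\begin{prop}\label{p.absorb}
Assume that $\La$ is an attractor with $u=2$ and $s\geq2$. Let $p\in\La$ be a periodic point such that $W^s(p)\setminus\La$ is connected, and let $\ell$ be the corresponding leaf of $L$. If $\cS$ has exactly one core $Z$ in $\ell$, this singularity can be removed by changing $\cS$ in an arbitrarily small neighborhood of a compact subset of $\ell$.
\end{prop}
\begin{proof}
\emph{Step 1: a tube with contracting holonomy.}
The leaf $\ell$ is the quotient of $W^s(p)\setminus\La$ by an iterate of $f$. So it contains a loop on which $d\theta$ has non-zero integral. We can take this loop embedded, by general position if $s\geq3$ and by splitting it into simple loops if $s=2$. If it reverses the orientation of $\ell$, we replace it by an embedded loop homotopic to its double. It then has a tubular neighborhood
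$$\TT=(\RR\times\DD)/t,\qquad t(y)=y+e_1,$$
where $\DD$ is a closed $(s-1)$-disc. After an isotopy of $\ell$ we have $Z\subset(0,1)\times\Int\DD$. For one orientation of the loop, its holonomy $h$ is conjugate to a negative iterate of $f$ on $W^u_{loc}(p)$. So $h$ is a contraction of a disc, with arbitrarily small fundamental annuli.

Let $\cS^0$ be the non-singular structure near $\TT$ obtained by replacing the chart $c^{\alpha(x)}(y)$ with $y$. Normalize its charts along $\ell$, as in Lemma~\ref{l.local}. This gives coordinates $(x,y)\in\RR^2\times(\RR\times\DD)$ near $\TT$, subject to
$$(x,t(y))\sim(h(x),y),$$
in which $\cS^0$ is defined by the chart $y$. We regard $c^r$ and $a^r$ as flows of $\RR\times\DD$ supported in $Z$.

Let $\varepsilon=1$ if $h$ preserves the orientation and $\varepsilon=-1$ otherwise. Changing $\alpha$ near $0$, we may assume that $\alpha\circ h=\varepsilon\alpha$ there. Fix a small closed fundamental annulus $A$ of $h$. The set $A\times[k,k+1]\times\DD$ is identified with $h^k(A)\times[0,1]\times\DD$. Therefore $A\times[0,\infty)\times\DD$, with its sides glued by the relation above, is a tube around $\TT$ from which $\TT$ has been removed. On it, $\cS$ is defined by the branches of $\hat c^{\,\alpha(x)}(y)$, where
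$$\hat c^{\,r}=\prod_{k\geq0}t^k\,c^{\varepsilon^kr}\,t^{-k}.$$

\smallskip\noindent\emph{Step 2: trapping the copies of $Z$.}
Choose a smooth vector field on $\RR\times\DD$ with the following properties: it equals $e_1$ outside a compact subset of $(3,\infty)\times\Int\DD$, it equals $z_0-y$ near some point $z_0$, and the basin of $z_0$ contains $Z$. Let $t_1$ be its time-one map. The sets $t_1^k(Z)$, $k\geq0$, are disjoint. For large $k$ they are successive images under a contracting homothety centered at $z_0$.

Conjugation by a homothety preserves the sup norm of $Dg-\id$. Hence, if $g_k\to\id$ in the $C^1$-topology and $g_k$ is supported in $Z$, the product $\prod_k t_1^kg_kt_1^{-k}$ is a $C^1$-diffeomorphism. In particular we can define
$$t_2=\Big(\prod_{k\geq2}t_1^k\,a^{1/k}\,t_1^{-k}\Big)\circ t_1.$$
On $Z$ we have $t_2^k=t_1^k\circ a^{\sigma_k}$, with $\sigma_k=\sum_{j=2}^k1/j$. By~\eqref{e.affine},
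$$\beta^r:=\prod_{k\geq0}t_2^k\,c^{\varepsilon^kr}\,t_2^{-k}=\prod_{k\geq0}t_1^k\,c^{\varepsilon^ke^{-\sigma_k}r}\,t_1^{-k}.$$
Since $\sigma_k\to\infty$, this is a $C^1$-flow with compact support. It equals $\hat c^{\,r}$ on $\{y_1<2\}$, and
\begin{equation}\label{e.commute}
\beta^r\circ t_2=t_2\circ\beta^{\varepsilon r}\quad\text{on }[0,\infty)\times\DD.
\end{equation}
The map $t_2t^{-1}$ is the identity on $\{y_1\leq2\}$, near $\RR\times\partial\DD$ and for large $y_1$. It is isotopic to the identity among such maps: decrease the exponents $1/k$ to $0$, then move the vector field linearly to $e_1$.

\smallskip\noindent\emph{Step 3: the new charts.}
This isotopy gives a continuous family $(\kappa_x)_{x\in A}$, equal to the identity near the inner boundary of $A$ and to $t_2t^{-1}$ near the outer boundary. On $A\times[0,\infty)\times\DD$ set
$$\Phi(x,y)=\beta^{\alpha(x)}\big(\kappa_x(y)\big).$$
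Two branches differ by an integer time of $\beta$, so they are compatible. For $x$ near the outer boundary,~\eqref{e.commute} gives
$$\Phi(x,t(y))=\beta^{\alpha(x)}\,t_2(y)=t_2\,\beta^{\varepsilon\alpha(x)}(y)=t_2\big(\Phi(h(x),y)\big).$$
So these charts are compatible with the gluing and define a structure. It equals $\cS$ for $y_1<2$ and near $\partial\DD$, hence near the boundary of the tube. For large $y_1$, that is, near $\TT$, we have $\Phi(x,y)=y$. There it equals $\cS^0$, and it extends across $\TT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.two}]
Proposition~\ref{p.global} gives a structure on $L$. In the second case we remove its singularities one after the other by Proposition~\ref{p.absorb}. Lemma~\ref{l.structure} concludes.
\end{proof}

\section{One-dimensional stable bundle}\label{s.one}
\begin{theo}\label{t.one}
If $s=1$, then $\La$ has an unstable foliation.
\end{theo}
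\begin{proof}
Consider the double cover of a neighborhood of $L$ which orients the leaves. Let $\iota$ be its involution, $\widehat L$ the preimage of $L$, and $X$ the unit vector field along the leaves of $\widehat L$. Each orbit of $X$ is covered by an oriented \emph{gap}, that is, a component of $W^s(x)\setminus\La$ for some $x\in\La$. A gap has at least one endpoint in $\La$.

Let $R^+$ be the set of points of $\widehat L$ whose gap has no endpoint behind them, and let $R^-=\iota(R^+)$. By the local product structure, an endpoint at finite distance persists, at bounded distance, for nearby points. So $R^+$ and $R^-$ are disjoint compact invariant sets.

Let a point $y$ run along its gap towards an endpoint. Write $y=f^k(y')$ with $y'\in D$. Then $k\to\infty$, so $\theta(y)\to+\infty$, and the length of the gap behind $y'$ goes to infinity. Thus every forward orbit outside $R^-$ accumulates only on $R^+$. Symmetrically, every backward orbit outside $R^+$ accumulates only on $R^-$.

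Hence $(R^+,R^-)$ is an attractor--repeller pair. By~\cite{Co} there is a continuous function $\eta\colon\widehat L\to[-1,1]$ which equals $\pm1$ exactly on $R^\pm$ and increases strictly along the other orbits. We replace it by $(\eta-\eta\circ\iota)/2$ and average over a symmetric time interval. Then $\eta$ is leafwise $C^1$, $\eta\circ\iota=-\eta$, and $X\eta>0$ outside $R^+\cup R^-$.

Along each forward orbit of the compact set $R^+$, the integral of $d\theta$ tends to $+\infty$. So it is positive over all sufficiently long time intervals. Averaging $\theta$ over a long symmetric interval adds to it a leafwise $C^1$ function on $L$, and gives $X\theta>0$ on $R^+$. By symmetry $X\theta<0$ on $R^-$. Choose $\delta>0$ small so that $\eta\cdot X\theta>0$ where $|\eta|\geq1-2\delta$.

Take a smooth odd function $a$, which is zero on $[0,1-2\delta]$ and positive beyond. Take a smooth even function $b\geq0$, which is positive exactly on $(-1+\delta,1-\delta)$. The form
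$$\omega=a(\eta)\,d\theta+b(\eta)\,d\eta$$
is positive on $X$. Lemma~\ref{l.approx}, whose proof is local, also applies to $\widehat L$. So we can replace $\eta$ and $\theta$ by smooth approximations with the same symmetries, keeping $\omega(X)>0$. Now $\omega\wedge d\omega=0$ and $\iota^*\omega=-\omega$. The kernel of $\omega$ defines a foliation near $L$ transverse to its leaves, and Proposition~\ref{p.reduction} applies.
\end{proof}

\section{Proofs of the Main Theorem and of its consequences}\label{s.cons}
\subsection{Proof of the Main Theorem}
The first case is Theorem~\ref{t.normal}. The third one follows from Theorems~\ref{t.two} and~\ref{t.one}. Assume now that $u=2$. We use standard facts of dimension theory~\cite{HW}.

If $\La$ is not an attractor, its unstable slices have empty interior~\cite[Lemma 4.9]{Bo}. Being planar, they have dimension at most $1$, and the third case applies.

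If $\La$ is an attractor of dimension $n$, it has an interior periodic point. It then contains the stable manifold of this orbit, which is dense in the basin. So $\La$ is open and there is nothing to extend.

If $\La$ is an attractor of dimension at most $n-2$, it is locally the product of $\RR^2$ with a compact subset of a stable manifold. This subset has dimension at most $s-2$, because multiplying a compact set by an interval raises its dimension by one. Hence $s\geq2$, and $\La$ does not disconnect any stable manifold. Theorem~\ref{t.two} applies.\qed

\subsection{Low dimensions: proof of Corollaries~\ref{c.low} and~\ref{c.expanding}}
If $s=1$ or $u=1$, the third case of the Main Theorem applies to $f$ and to $f^{-1}$. In dimensions $3$ and $4$ this leaves only $s=u=2$, where we apply the second case to $f$ and to $f^{-1}$.

A two-dimensional expanding attractor falls in the third case if $n=3$, and in the second one if $n\geq4$.\qed

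\subsection{Normal contraction: proof of Corollaries~\ref{c.strong} and~\ref{c.stable}}
We use the main result of~\cite{BC}, stated for the inverse map.

\begin{theo*}[Bonatti--Crovisier]
Let $K$ be a compact invariant set of a $C^1$-diffeomorphism with a partially hyperbolic splitting $E^{ss}\oplus E^c$. If $W^{ss}(x)\cap K=\{x\}$ for all $x\in K$, then $K$ lies in the interior of a locally invariant $C^1$-submanifold, tangent to $E^c$ along $K$.
\end{theo*}

With $E^c=E^{ws}\oplus E^u$ this submanifold is normally contracted, and Corollary~\ref{c.strong} follows from Theorem~\ref{t.normal}.

For Corollary~\ref{c.stable}, the hypersurface $\{v=0\}$ is normally contracted. The hypersurface $\{w=0\}$ is normally contracted for the inverse map. We apply Theorem~\ref{t.normal} to each of them.\qed

\end{document}
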